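\documentclass{amsart}
\usepackage{amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Emp}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Borel complexity of sets of generic points without specification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all possible Borel complexities of the set of generic points of an ergodic measure in a minimal system. Unless the system is uniquely ergodic, this set is either $\bP^0_3$-complete or complete for one of the difference classes $D_\xi(\bS^0_2)$ with $2\le\xi<\omega_1$. Each of these cases occurs in a minimal binary subshift. The first case always holds when the measure is isolated among the ergodic measures. Hence the Ki--Linton theorem on normal numbers extends to every minimal system with finitely many, but at least two, ergodic measures, and in particular to minimal interval exchanges which are not uniquely ergodic. For arbitrary compact systems we give a necessary and sufficient condition for $\bP^0_3$-completeness, and we prove that no Borel condition can replace it.
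\end{abstract}

\maketitle

\section{Introduction}

A point of a dynamical system is \emph{generic} for an invariant measure $\mu$ if its orbit samples the space with the statistics prescribed by $\mu$. Normal numbers are the model example: a number is normal in base $2$ when it is generic for Lebesgue measure under the doubling map. If $\mu$ is ergodic, then the set $G_\mu$ of its generic points has full measure. This says nothing about how hard it is to decide which points belong to $G_\mu$, and the Borel hierarchy provides a scale for that. The definition of a limit exhibits $G_\mu$ as a countable intersection of $F_\sigma$ sets, that is, as a $\bP^0_3$ set. If it is not also a countable union of $G_\delta$ sets, it is called $\bP^0_3$-complete.

Ki and Linton \cite{KL} answered a question of Kechris by proving that the numbers normal in an integer base form a $\bP^0_3$-complete set. For later work on normal numbers in this direction see \cite{BS,JMV}. Independently, Sharkovsky and Sivak \cite{SS} asked how complicated $G_\mu$ can be in a dynamical system. Airey, Jackson, Kwietniak and Mance \cite{AJKM} joined the two lines of research. They proved that $G_\mu$ is $\bP^0_3$-complete in nontrivial subshifts with a weak form of the specification property, and they raised the general question: \emph{for which systems and which measures is $G_\mu$ a $\bP^0_3$-complete set?}

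Deka, Jackson, Kwietniak and Mance \cite{DJKM} extended that theorem to Polish systems with a specification property. They also showed that specification is not necessary, by proving $\bP^0_3$-completeness in one minimal system, a classical example of Oxtoby \cite[Theorem 35]{DJKM}. At the other extreme, in a uniquely ergodic system $G_\mu$ is the whole space. We know of no earlier general result for minimal systems, and of no minimal example lying between these two extremes.

Here we take up the question without assuming any form of specification. Our first main result (Theorem \ref{thm:isolated}) says that $G_\mu$ is $\bP^0_3$-complete whenever $\mu$ is an isolated ergodic measure whose support is not uniquely ergodic. So minimal systems with finitely many ergodic measures obey a dichotomy: either every point is generic, or every ergodic measure has a set of generic points as complicated as the set of normal numbers. This covers interval exchanges, subshifts of linear complexity and Cantor systems of finite rank.

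The dichotomy fails as soon as the ergodic measures have one accumulation point, and we determine exactly what replaces it. In a minimal system which is not uniquely ergodic, the set of generic points of an ergodic measure is complete for exactly one class in the list
\[
D_2(\bS^0_2),\ D_3(\bS^0_2),\ \ldots,\ D_\xi(\bS^0_2),\ \ldots\quad(\xi<\omega_1),\qquad \bP^0_3,
\]
and every class in the list occurs (Theorem \ref{thm:list}). The lowest one occurs even for a real-analytic area-preserving diffeomorphism of the torus (Theorem \ref{thm:torus}).

For arbitrary compact systems we characterise $\bP^0_3$-completeness of $G_\mu$ by the existence of a certain family of compact sets (Theorem \ref{thm:criterion}). The existential quantifier cannot be removed, because the property is complete analytic, already for minimal subshifts (Corollary \ref{cor:nonborel}). Thus the question of \cite{AJKM} has no Borel answer.

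Several ingredients are familiar. Lemma \ref{lem:fusion} is the usual Baire category method of excluding a level of the hierarchy, and Lemma \ref{lem:rank}(a) is an easy relative of a theorem of Saint Raymond \cite{SR}. Our subshifts are built by concatenating blocks, in the tradition of Oxtoby \cite{Ox}, and our diffeomorphism is a variant of Furstenberg's skew product \cite{Fu}. In both, orbits drift slowly through other ergodic measures. A similar drift underlies the systems of Katznelson and Weiss in which all points are generic \cite{KW,DW}. The main new step is Lemma \ref{lem:key}, which shows that without such a drift the convergence of time averages can always be delayed.

In \S\ref{sec:voc} we fix the notation. In \S\ref{sec:main} we state and prove the main results. In \S\ref{sec:app} we apply them and construct the example on the torus.

\section{Vocabulary and notation}\label{sec:voc}

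We write $\omega=\{0,1,2,\ldots\}$. A \emph{dynamical system} $(X,T)$ is a compact metric space with a continuous self-map. It is \emph{minimal} if every forward orbit is dense. Measures are Borel probability measures unless stated otherwise. Subshifts are one-sided, and $\sigma$ denotes the shift.

\subsection{Borel sets and their differences}

Our reference is \cite{Ke}. As in \cite{AJKM}, a set is \emph{$\Gamma$-complete} if it belongs to the class $\Gamma$ and its complement does not. It is \emph{$\bP^0_3$-hard} if it is not $\bS^0_3$.

Let $\xi<\omega_1$ and let $(A_\eta)_{\eta<\xi}$ be an increasing sequence of $F_\sigma$ sets. Its \emph{difference} is the set of $x\in\bigcup_\eta A_\eta$ for which the least $\eta$ with $x\in A_\eta$ has parity opposite to that of $\xi$. Limit ordinals count as even. The class of all such differences is $\bD_\xi=D_\xi(\bS^0_2)$. Thus $\bD_0=\{\emptyset\}$, $\bD_1=\bS^0_2$, and $\bD_2$ consists of the intersections of an $F_\sigma$ set with a $G_\delta$ set. We use three facts from \cite[\S22.E]{Ke}.
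\begin{itemize}
\item If $\eta<\xi$, then $\bD_\xi$ contains the sets in $\bD_\eta$ and their complements.
\item In a Polish space, $\bDel^0_3=\bigcup_{\xi<\omega_1}\bD_\xi$ (Hausdorff--Kuratowski).
\item For every $\xi\ge1$ the Cantor space $2^\omega$ contains a $\bD_\xi$-complete set.
\end{itemize}
The \emph{rank} $\rk A$ is the least $\xi$ with $A\in\bD_\xi$, or $\infty$ if there is none. A $\bD_\xi$-complete set has rank $\xi$. A $\bP^0_3$ set has rank $\infty$ if and only if it is $\bP^0_3$-complete.

\begin{lem}\label{lem:rank}
\begin{enumerate}[label=(\alph*)]
\item If $f$ is continuous, then $\rk f^{-1}(A)\le\rk A$. Equality holds if $f$ is a surjection between compact metric spaces.
\item Let $A$ be covered by countably many disjoint $F_\sigma$ sets $Z_m$. If each $A\cap Z_m$ is in $\bD_\xi$ as a subset of $Z_m$, then $A\in\bD_\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality in (a) is clear. Let $f$ be a surjection of compact spaces, and let $f^{-1}(A)$ be the difference of $(A_\eta)$. The sets $f(A_\eta)$ are $\sigma$-compact and cover $A$. If $\eta$ is least with $y\in f(A_\eta)$, then $y=f(x)$ for some $x$ whose least index is also $\eta$. So $A$ is the difference of $(f(A_\eta))$. For (b), take the termwise union of the sequences representing the sets $A\cap Z_m$.
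\end{proof}

For a nonempty binary word $s$, let $s^-$ be $s$ without its last letter. A \emph{code} is a function $a\colon2^{<\omega}\to\omega$ with $a(\emptyset)=0$ and $a(s)\le a(s^-)+1$. In particular $a(s)\le|s|$. Codes carry the topology of pointwise convergence. We put
\[
C_a=\{b\in2^\omega: a(b|n)\to\infty\}.
\]

\begin{lem}\label{lem:codes}
If $C\subseteq2^\omega\times2^\omega$ is $\bP^0_3$, then there is a continuous map $y\mapsto a_y$ such that $C_{a_y}=\{b:(y,b)\in C\}$ for all $y$. In particular, every $\bP^0_3$ subset of $2^\omega$ is of the form $C_a$.
\end{lem}

\begin{proof}
Write $C=\bigcap_k\bigcup_mF_{k,m}$ with $F_{k,m}$ closed. Given $(y,b)$, let $m_k(n)$ be the least $m<n$ such that $F_{k,m}$ meets the cylinder $[y|n]\times[b|n]$, or $n$ if there is none. This is nondecreasing in $n$, and it is bounded if and only if $(y,b)\in\bigcup_mF_{k,m}$. Let $\alpha(n)$ be the least $k<n$ with $m_k(n)\ne m_k(n-1)$, or $n$ if there is none. Then $\alpha(n)$ depends only on $y|n$ and $b|n$, and $\alpha(n)\to\infty$ if and only if $(y,b)\in C$. Put $a_y(\emptyset)=0$ and
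\[
a_y(b|n)=\min\{\alpha(n),\ a_y(b|(n-1))+1\}.
\]
This tends to infinity exactly when $\alpha(n)$ does.
\end{proof}

\subsection{Empirical measures}

Fix a dense sequence $(f_i)_{i\ge1}$ in $C(X,[0,1])$. For a finite signed measure $\lambda$ put $\|\lambda\|=\sum_i2^{-i}|\int f_i\,d\lambda|$. This norm induces the weak$^*$ topology on probability measures, and any two of them are at distance at most $1$. Let
\[
\Emp_n(x)=\frac1n\sum_{j<n}\delta_{T^jx}.
\]
All accumulation points of $(\Emp_n(x))$ are invariant. The set of \emph{generic points} of $\mu$ is $G_\mu=\{x:\Emp_n(x)\to\mu\}$. The \emph{quasi-regular set} $Q(X)$ consists of the points for which $\Emp_n(x)$ converges, and the \emph{irregular set} is $I(X)=X\setminus Q(X)$. The sets $G_\mu$ and $Q(X)$ are $\bP^0_3$, and each equals its own preimage under $T$.

When an invariant measure $\mu$ is understood, we write
\[
d_n(x)=\|\Emp_n(x)-\mu\|,\qquad s_n(x)=n\,d_n(x),\qquad s_0=0.
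\]
These functions are continuous. For all $j,n,L\ge1$ and every invariant measure $\nu$,
\begin{gather}
|s_{j+n}(x)-s_n(T^jx)|\le s_j(x)\le j,\label{eq:shift}\\
s_n(x)\le L+\sum_{i<n}d_L(T^ix),\label{eq:blocks}\\
\|\nu-\mu\|\le\int d_n\,d\nu.\label{eq:jensen}
\end{gather}
All three come from the triangle inequality. For \eqref{eq:blocks}, note that $\sum_{i<n}\Emp_L(T^ix)$ is the average of the measures $n\Emp_n(T^lx)$ with $l<L$, each of which is within $L$ of $n\Emp_n(x)$.

\section{Main results}\label{sec:main}

\subsection{A criterion for completeness}

Let $\mu$ be an invariant measure of $(X,T)$. A nonempty family $\cK$ of nonempty compact subsets of $X$ is \emph{refinable} if it has the following property. For every $K\in\cK$, every open $V$ meeting $K$ and every $\eps>0$, there is $K'\in\cK$ with $K'\subseteq K\cap V$ and $\sup_{K'}d_n\le\eps$ for all large $n$.

A compact set $K$ is \emph{unsettled} if there is $\delta>0$ such that, for every $M$, the relatively open set
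\[
\{x\in K: d_n(x)>\delta\text{ for some }n\ge M\}
\]
is dense in $K$. Then $\limsup d_n\ge\delta$ on a comeagre subset of $K$.

\begin{lem}\label{lem:fusion}
Let $\cK$ be refinable and let $B\supseteq G_\mu$.
\begin{enumerate}[label=(\alph*)]
\item If no member of $\cK$ is contained in $B$, then $B$ is not $F_\sigma$.
\item If $B\cap K$ is meagre in $K$ for every $K\in\cK$, then $B$ is $\bP^0_3$-hard.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $B=\bigcup_{k\ge1}B_k$, with $B_k$ closed in case (a) and $G_\delta$ in case (b). In both cases $B_k\cap K$ fails to be dense in $K$, for every $K\in\cK$. So we can choose $K_1\supseteq K_2\supseteq\cdots$ in $\cK$ such that $K_k\cap B_k=\emptyset$ and $\limsup d_n\le1/k$ on $K_k$. Any point of $\bigcap_kK_k$ lies in $G_\mu\setminus B$, a contradiction.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $\mu$ be an invariant measure of a dynamical system. Then $G_\mu$ is $\bP^0_3$-complete if and only if there is a refinable family of unsettled sets.
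\end{thm}

\begin{proof}
Sufficiency follows from Lemma \ref{lem:fusion}(b). Conversely, assume that $G=G_\mu$ is not $\bS^0_3$. Call a set \emph{small} if it is contained in an $F_\sigma$ set $F$ with $G\cap F\in\bS^0_3$. The small sets form a $\sigma$-ideal which does not contain $X$. A closed set $A$ is small whenever $G\cap A\in\bS^0_3$. Call a nonempty closed set \emph{thick} if none of its nonempty relatively open subsets is small.

We claim that every closed set $A$ which is not small contains a thick unsettled set. Suppose not, and fix $\delta>0$. Then every nonempty closed $K\subseteq A$ has a nonempty relatively open subset which is small, or on which $\limsup d_n\le\delta$. Remove such a subset from $A$ and repeat with what is left, taking intersections at limit stages. By second countability, $A$ is exhausted after countably many steps. Hence $\limsup d_n\le\delta$ on $A$ outside a small set. Letting $\delta=1/k$, we see that $A\setminus G$ is small, say contained in $F$ as above. Then
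\[
G\cap A=(A\setminus F)\cup(G\cap F\cap A)\in\bS^0_3,
\]
so $A$ is small. This contradiction proves the claim.

Let $\cK$ be the family of all thick unsettled sets. It is nonempty by the claim. Given $K\in\cK$, an open $V$ meeting $K$ and $\eps>0$, choose a closed $A\subseteq K\cap V$ with nonempty interior in $K$. Then $A$ is not small. The closed sets $A_N=\{x\in A: d_n(x)\le\eps\text{ for all }n\ge N\}$ cover $G\cap A$. If they were all small, then $G\cap A$ would be $\bS^0_3$. So some $A_N$ is not small, and it contains a member of $\cK$.
\end{proof}

\subsection{Isolated ergodic measures}

The next theorem produces a refinable family from the ergodic theorem alone. No orbit segments are glued together.

\begin{thm}\label{thm:isolated}
Let $\mu$ be an ergodic measure of a dynamical system $(X,T)$, and assume that $\supp\mu$ is not uniquely ergodic.
\begin{enumerate}[label=(\alph*)]
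\item The set $G_\mu$ is not $F_\sigma$.
\item If $\mu$ is isolated among the ergodic measures carried by $\supp\mu$, then every set $B$ with $G_\mu\subseteq B\subseteq Q(X)$ is $\bP^0_3$-hard. In particular, $G_\mu$ and $Q(X)$ are $\bP^0_3$-complete, and $I(X)$ is $\bS^0_3$-complete.
\end{enumerate}
\end{thm}

Intersecting all sets with the closed invariant set $\supp\mu$, we may assume that $X=\supp\mu$. Let $\eps_0\in(0,1]$ be the largest distance from $\mu$ to an invariant measure. A triple $c=(U,N,\eps)$, with $U$ open, $N\ge1$ and $0<\eps<\eps_0$, is \emph{admissible} if the set
\[
P(c)=\{x\in U: d_n(x)<\eps\text{ for all }n\ge N\}
\]
has positive measure. Admissible triples exist by the ergodic theorem. Let $K(c)$ be the support of the restriction of $\mu$ to $P(c)$. Then $\mu(P(c)\setminus K(c))=0$, the set $G_\mu\cap K(c)$ is dense in $K(c)$, and $d_n\le\eps$ on $K(c)$ for $n\ge N$.

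We record the following refinement property.
\begin{itemize}
\item[(R)] If an open set $V$ meets $K(c)$ and $0<\eps'\le\eps$, then there is an admissible $c'=(U',N',\eps')$ with $K(c')\subseteq K(c)\cap V$.
\end{itemize}
Indeed, choose an open $V_0$ which meets $K(c)$ and has closure in $V$. For some $N'>N$, a subset of $P(c)\cap V_0$ of positive measure satisfies $d_n<\eps'$ for all $n\ge N'$. Put
\[
U'=\{x\in U\cap V_0: d_n(x)<\eps\text{ for }N\le n<N'\}.
\]
Then $c'$ is admissible and $P(c')\subseteq P(c)\cap V_0$, which gives (R). In particular, the sets $K(c)$ form a refinable family.

\begin{lem}\label{lem:key}
Let $c=(U,N,\eps)$ be admissible, and suppose that for some $M$ we have $d_n\le\eps/4$ on $K(c)$ for all $n\ge M$. Then there is $z\in K(c)$ such that no accumulation point $\lambda$ of $(\Emp_n(z))$ satisfies $\lambda\ge(1-\eps/40)\mu$.
\end{lem}

\begin{proof}
Write $P=P(c)$, $K=K(c)$ and $\kappa=\eps/40$. By hypothesis,
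\begin{equation}\label{eq:slack}
s_n\le\eps n/4+M\quad\text{on $K$, for all }n\ge0.
\end{equation}

\emph{Step 1. For every $k$ there is $x_k\in P\cap K$ with $T^jx_k\notin P$ for $1\le j\le k$.} Suppose that this fails for some $k$. Choose $x\in P\cap G_\mu$ whose orbit avoids the null set $P\setminus K$. The orbit of $x$ then visits $P$ with gaps at most $k$. By \eqref{eq:shift}, $s_n(T^jx)\le k+\eps n$ for all $j\ge0$ and $n\ge N+k$. This orbit is dense in $X=\supp\mu$, so $d_n\le\eps+k/n$ everywhere for such $n$. By \eqref{eq:jensen}, all invariant measures are within $\eps$ of $\mu$. This contradicts $\eps<\eps_0$.

Let $z\in K$ be an accumulation point of $(x_k)$. Suppose, towards a contradiction, that $\Emp_J(z)\to\lambda$ along a sequence of values of $J$, and that $\lambda\ge(1-\kappa)\mu$. We will find an early return of some $x_k$ to $P$.

\emph{Step 2. Choice of a return time.} By the ergodic theorem there is $L$ with $\int d_L\,d\mu<\kappa$. Since $0\le d_L\le1$, we get $\int d_L\,d\lambda<2\kappa$. By ergodicity there is $R$ with $\mu(\bigcup_{i=1}^RT^{-i}P)>9/10$. Fix an integer $L'\ge N+R+2L/\eps$, and put
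\[
U'=\{x\in U: d_n(x)<\eps\text{ for }N\le n\le L'\},\qquad O=\bigcup_{i=1}^RT^{-i}U'.
\]
The set $U'$ is open and contains $P$. So $O$ is open and $\lambda(O)>4/5$. We can therefore fix $J>5R+16M/\eps$ such that
\[
|\{j<J:T^jz\notin O\}|<J/5,\qquad\sum_{j<J}d_L(T^jz)<2\kappa J.
\]

Call $j<J$ \emph{heavy} if $\sum_{j\le i<m}d_L(T^iz)>\frac\eps2(m-j)$ for some $m$ with $j<m\le J$. Going from left to right, we can cover the heavy indices by disjoint intervals $[j,m)$ of this kind. So there are at most $(2/\eps)\,2\kappa J=J/10$ heavy indices. Since $J/2-R>3J/10$, there is $j_0<J/2-R$ which is not heavy and satisfies $T^{j_0}z\in O$. Choose $j$ with $j_0<j\le j_0+R$ and $T^jz\in U'$. Note that $1\le j<J/2$.

\emph{Step 3. The return.} For $L'<n\le J-j$, inequality \eqref{eq:blocks} and the choice of $j_0$ give
\[
s_n(T^jz)\le L+\tfrac\eps2(n+R)<\eps n.
\]
Thus $T^jz\in U$ and $d_n(T^jz)<\eps$ for all $N\le n\le J-j$. These are finitely many open conditions, so they also hold for $T^jx_k$ for some $k\ge j$. If $n>J-j$, then $n>j$ and $n>8M/\eps$. Hence \eqref{eq:shift} and \eqref{eq:slack} give
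\[
s_n(T^jx_k)\le s_{j+n}(x_k)+s_j(x_k)\le\tfrac\eps4(n+2j)+2M<\eps n.
\]
So $T^jx_k\in P$ with $1\le j\le k$, contrary to the choice of $x_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:isolated}]
Let $c=(U,N,\eps)$ be admissible.

(a) Suppose that $K(c)\subseteq G_\mu$. By Baire's theorem there are $M$ and an open $V$ meeting $K(c)$ such that $d_n\le\eps/4$ on $K(c)\cap V$ for all $n\ge M$. Apply (R) with $\eps'=\eps$, and then Lemma \ref{lem:key}. We obtain a point of $K(c)$ which is not generic, a contradiction. Now apply Lemma \ref{lem:fusion}(a).

(b) Let $r>0$ be such that $\|\nu-\mu\|\ge r$ for every ergodic $\nu\ne\mu$. Put $\kappa=\eps/40$, and choose $L$ with $\int d_L\,d\mu<r\kappa$. There is $\delta\in(0,\eps/4]$ such that $\int d_L\,d\lambda<r\kappa$ whenever $\|\lambda-\mu\|\le\delta$. Let such a $\lambda$ be invariant. By \eqref{eq:jensen}, the measures other than $\mu$ have total weight less than $\kappa$ in its ergodic decomposition. Therefore
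\begin{equation}\label{eq:atom}
\lambda\ge(1-\kappa)\mu\quad\text{for every invariant $\lambda$ with }\|\lambda-\mu\|\le\delta.
\end{equation}

We claim that $K(c)$ is unsettled, with this $\delta$. Otherwise there are $M$ and an open $V$ meeting $K(c)$ such that $d_n\le\delta$ on $K(c)\cap V$ for all $n\ge M$. As in (a), property (R) and Lemma \ref{lem:key} give a point $z\in K(c)\cap V$, and the accumulation points of $(\Emp_n(z))$ violate \eqref{eq:atom}.

So $\limsup d_n\ge\delta$ on a comeagre subset of $K(c)$. Also $\liminf d_n=0$ on a $G_\delta$ set which contains the dense set $G_\mu\cap K(c)$. Hence $Q(X)\cap K(c)$ is meagre in $K(c)$, and Lemma \ref{lem:fusion}(b) applies.
\end{proof}

\subsection{Minimal systems}

We now give the full list of possibilities for a minimal system.

\begin{thm}\label{thm:list}
Let $(X,T)$ be minimal and not uniquely ergodic, and let $\mu$ be ergodic. Then $G_\mu$ is either $\bP^0_3$-complete, or $D_\xi(\bS^0_2)$-complete for some $2\le\xi<\omega_1$.

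Conversely, each of these cases occurs in a minimal subshift of $\{0,1\}^\omega$ in which every neighbourhood of $\mu$ contains all but finitely many ergodic measures.
\end{thm}

The first half rests on Theorem \ref{thm:isolated}(a) and the following lemma. The second half rests on the construction in \S\ref{sec:constr}.

\begin{lem}\label{lem:side}
Let $(X,T)$ be minimal, and let $G=T^{-1}G$ be a nonempty meagre set of rank $\xi<\infty$. Then $G$ is $\bD_\xi$-complete.
\end{lem}

\begin{proof}
Suppose that $X\setminus G$ is the difference of $(A_\eta)_{\eta<\xi}$. Since $X\setminus G$ is comeagre, there is a least $\eta$ such that $A_\eta$ is not meagre. Being $F_\sigma$, the set $A_\eta$ contains a nonempty open set $U$. Some point of $U$ lies outside the meagre set $G\cup\bigcup_{\zeta<\eta}A_\zeta$, so $\eta$ and $\xi$ have opposite parities. It follows that on $U$ the set $G$ coincides with the difference of $(A_\zeta)_{\zeta<\eta}$.

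By minimality, the disjoint $F_\sigma$ sets $Z_i=T^{-i}U\setminus\bigcup_{j<i}T^{-j}U$, $i\ge0$, cover $X$. Moreover $G\cap Z_i=Z_i\cap T^{-i}(G\cap U)$. Lemma \ref{lem:rank}(b) gives $\rk G\le\eta<\xi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:list}]
For an ergodic $\nu$, the set $G_\nu$ contains an orbit, so $\{x:\liminf\|\Emp_n(x)-\nu\|=0\}$ is a dense $G_\delta$. Using two different measures $\nu$, we see that $Q(X)$ is meagre. So $G_\mu$ is meagre. If $\rk G_\mu=\infty$, then $G_\mu$ is $\bP^0_3$-complete. Otherwise Lemma \ref{lem:side} applies, and $\rk G_\mu\ge2$ by Theorem \ref{thm:isolated}(a).

For the converse, let $2\le\xi<\omega_1$ or $\xi=\infty$. By Lemma \ref{lem:codes} there is a code $a$ with $\rk C_a=\xi$. Theorem \ref{thm:realise} below gives an example with $\rk G_\mu=\xi$, and the first half of the proof identifies its class.
\end{proof}

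\subsection{Subshifts with prescribed complexity}\label{sec:constr}

\begin{thm}\label{thm:realise}
To every code $a$ one can assign, continuously, a minimal subshift $X_a\subseteq\{0,1\}^\omega$ which is not uniquely ergodic and an ergodic measure $\mu_a$ on it, so that:
\begin{enumerate}[label=(\alph*)]
\item every neighbourhood of $\mu_a$ contains all but finitely many ergodic measures of $X_a$;
\item $\rk G_{\mu_a}=\max\{2,\rk C_a\}$.
\end{enumerate}
\end{thm}

\begin{proof}
We build a hierarchy of words, each with a \emph{height}. The greater the height of a word, the closer its statistics are to $\mu_a$. As we pass from a word to a longer word containing it, the height can drop in only two ways: by returning to $0$, or by following the code.

\medskip\noindent\emph{Step 1. The words.} For $n\ge1$, the set $\Lambda_n$ of \emph{labels of level $n$} consists of the \emph{plain} labels $p_{n,0},\ldots,p_{n,n}$ and the \emph{nodes} $s\in2^n$. Their heights are $h(p_{n,j})=j$ and $h(s)=a(s)$. Put
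\[
m_n=2|\Lambda_n|^2+1,\qquad\eps_n=4^{-n}/100.
\]
Fix even integers $q_n\ge m_n/\eps_n$, independent of $a$. Let $\ell_1=1$ and $\ell_{n+1}=q_n\ell_n$.

For $v\in\Lambda_{n+1}$ of height $j$ we define a string $\theta(v)$ of $q_n$ labels of level $n$. Let
\begin{equation}\label{eq:kk}
(k,k')=\begin{cases}(j,j)&\text{if }j<n,\\(n,n-1)&\text{if }j=n,\\(n,n)&\text{if }j=n+1.\end{cases}
\end{equation}
Start with $q_n/2$ copies of $p_{n,k}$ followed by $q_n/2$ copies of $p_{n,k'}$. Then make the following changes, which affect at most $m_n$ letters.
\begin{itemize}
\item Replace the last letter by $p_{n,\max\{j-2,0\}}$.
\item If $v$ is a node, replace the second letter by $v^-$.
\item If $v=p_{n+1,0}$, replace the letters in positions $2,\ldots,m_n$ by a list of all ordered pairs of labels of level $n$, in an order independent of $a$.
\end{itemize}
The following properties are immediate. The first uses $a(s)\le a(s^-)+1$.
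\begin{enumerate}[label=(W\arabic*)]
\item Every letter of $\theta(v)$ has height at least $h(v)-2$.
\item The first letter of $\theta(v)$ is $p_{n,\min\{h(v),n\}}$.
\item All letters after position $m_n$ are plain, of height at most $h(v)$. If $v\ne p_{n+1,0}$, this holds for all letters, except for the letter $v^-$ when $v$ is a node.
\item Passing to the last letter $n$ times leads from any label of level $2n$ to $p_{n,0}$.
\end{enumerate}

For $v\in\Lambda_1$, let $W(v)$ be the symbol $1$ if $h(v)=0$, and the symbol $0$ if $h(v)=1$. For $v\in\Lambda_{n+1}$, let $W(v)$ be the concatenation of the words $W(u)$ along $\theta(v)$. Words of level $n$ have length $\ell_n$. Let $X=X_a$ consist of the sequences all of whose subblocks occur in some $W(v)$.

Every concatenation of two words of level $n$ occurs in $W(p_{n+1,0})$. So the blocks of $X$ of length $\ell_n$ are exactly the subblocks of that length of such concatenations. They depend only on the restriction of $a$ to $2^{\le n}$, so $X_a$ is continuous in $a$. By (W4) each of these blocks occurs in every word of level $2n+2$. Hence $X$ is minimal.

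\medskip\noindent\emph{Step 2. Invariant measures.} Fix a block $w$. For $v\in\Lambda_n$, let $\varphi(v)$ be the number of occurrences of $w$ in $W(v)$ divided by $\ell_n$, and write $\varphi_n(j)=\varphi(p_{n,j})$. Put $\delta_n=\eps_n+(|w|-1)/\ell_n$ and $\Delta_n=\sum_{i\ge n}\delta_i$. For $v\in\Lambda_{n+1}$ and $k,k'$ as in \eqref{eq:kk},
\begin{equation}\label{eq:rec}
\bigl|\varphi(v)-\tfrac12(\varphi_n(k)+\varphi_n(k'))\bigr|\le\delta_n.
\end{equation}
So $\varphi_n(j)$, for fixed $j$, and $\varphi_n(n)$ converge as $n\to\infty$. As $w$ varies, the limits define invariant measures $\nu_j$ and $\mu=\mu_a$ on $X$. The convergence is uniform in $a$, so $\mu_a$ is continuous in $a$. By \eqref{eq:rec}, for $v\in\Lambda_n$ with $n\ge2$,
\begin{equation}\label{eq:close}
\varphi(v)\text{ is within }2\delta_{n-1}+\Delta_n\text{ of }\begin{cases}\nu_{h(v)}[w]&\text{if }h(v)<n,\\\mu[w]&\text{if }h(v)=n.\end{cases}
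\end{equation}
The numbers $\gamma_n=\varphi_n(n-1)-\varphi_n(n)$ satisfy
\begin{equation}\label{eq:gamma}
|\gamma_{n+1}-\gamma_n/2|\le2\delta_n,\qquad\bigl|\nu_j[w]-\mu[w]-\gamma_{j+1}\bigr|\le2\Delta_{j+1}.
\end{equation}
Thus $\gamma_n\to0$ and $\nu_j\to\mu$.

A block of $X$ is, apart from at most $2\ell_n$ symbols, a concatenation of words of level $n$. By \eqref{eq:close}, every ergodic measure, and hence every invariant measure, lies in the closed convex hull of the compact set $S=\{\mu\}\cup\{\nu_j:j\ge0\}$. By Milman's theorem, all ergodic measures belong to $S$. This gives (a).

Now take $w=1$. Write $\rho(v)$ for $\varphi(v)$, and put $\tau=\mu[1]$. Here $\delta_n=\eps_n$, $\Delta_n=\frac43\eps_n$ and $\gamma_1=1$, and \eqref{eq:close} also holds for $n=1$. The first inequality in \eqref{eq:gamma} gives $|2^j\gamma_{j+1}-1|\le1/50$. If $v\in\Lambda_n$ has height $j<n$, then \eqref{eq:close} and \eqref{eq:gamma} give
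\[
|\rho(v)-\tau-2^{-j}|\le3\eps_j+2^{-j}/50\le2^{-j}/20.
\]
If $v$ has height $n$, then $|\rho(v)-\tau|\le3\eps_{n-1}$. So for every $v\in\Lambda_n$,
\begin{equation}\label{eq:rho}
\rho(v)\le\tau+2^{1-h(v)},\qquad\text{and}\qquad\rho(v)\ge\tau+2^{-h(v)-1}\ \text{ if }h(v)<n.
\end{equation}
In particular $\nu_j[1]>\tau$ for all $j$, so $X$ is not uniquely ergodic. By the ergodic decomposition, $\mu$ is the only invariant measure with $\mu[1]\le\tau$, and it is ergodic. Consequently, \emph{a point of $X$ is generic for $\mu$ if and only if the upper frequency of the symbol $1$ in it is at most $\tau$.}

\medskip\noindent\emph{Step 3. Two estimates.} By (W1) and \eqref{eq:rho}, cutting into words of level $n-1$ gives:
\begin{itemize}
\item[(E1)] In a concatenation of words of level $n+1$ and height at least $j$, every subblock of length at least $\ell_n$ has frequency of ones at most $\tau+2^{5-j}+2/q_{n-1}$.
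\end{itemize}
The second estimate goes in the opposite direction.
\begin{itemize}
\item[(E2)] For each $j$ there is a constant $c_j$ such that, if $h(v)\le j$, every suffix of $W(v)$ of length $r$ contains at least $(\tau+2^{-j-2})r-c_j$ ones.
\end{itemize}
To prove it, choose $n_0>j$ with $\eps_{n_0}\le2^{-j-2}$, and put $c_j=\ell_{n_0}$. The claim is trivial up to level $n_0$. Let $v\in\Lambda_{n+1}$ with $n\ge n_0$. If the suffix begins in one of the first $m_n$ words of level $n$, then it omits at most $\eps_n\ell_{n+1}$ symbols of $W(v)$, and the claim follows from \eqref{eq:rho}. Otherwise, by (W3), it consists of a suffix of a word of level $n$ followed by complete words of level $n$, all of height at most $j$. The claim then follows by induction and \eqref{eq:rho}.

\medskip\noindent\emph{Step 4. Addresses of points.} Let $\Omega$ be the compact space of sequences $\bu=(u_n,u'_n,i_n)_{n\ge1}$ such that $1\le i_n\le q_n$, and $u_n,u'_n$ are the letters in positions $i_n,i_n+1$ of $\theta(u_{n+1})\theta(u'_{n+1})$. Delete the first $o_n=\sum_{k<n}(i_k-1)\ell_k$ symbols of $W(u_n)W(u'_n)$. Since $o_n<\ell_n$, what remains has length greater than $\ell_n$. It is a prefix of the corresponding word for $n+1$. The limit is a point $\pi(\bu)\in X$, and $\pi$ is continuous.

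Any pair $u,u'\in\Lambda_n$ and any $o<\ell_n$ occur as $u_n,u'_n,o_n$ for some $\bu$: take $u_k=u_k'=p_{k,0}$ for $k>n$. So the image of $\pi$ is dense, and $\pi$ is onto. By Lemma \ref{lem:rank}(a), it remains to compute the rank of $\tilde G=\pi^{-1}(G_\mu)$.

The point $\pi(\bu)$ begins with the suffix of $W(u_n)$ of length $r_n=\ell_n-o_n$, and $r_{n+1}-r_n=(q_n-i_n)\ell_n$. Let $Z_0$ be the set of $\bu$ with $i_n=q_n$ for all large $n$. We claim that
\begin{align}
\text{for }\bu\in Z_0:&\quad\bu\in\tilde G\iff\sup_n h(u'_n)=\infty,\label{eq:Z0}\\
\text{for }\bu\notin Z_0:&\quad\bu\in\tilde G\iff h(u_n)\to\infty.\label{eq:notZ0}
\end{align}

Let $\bu\in Z_0$. A fixed shift of $\pi(\bu)$ begins with $W(u'_n)$ for all large $n$. By (W2), $h(u'_n)=\min\{h(u'_{n+1}),n\}$ for large $n$. So either $h(u'_n)=n$ for all large $n$, or $h(u'_n)$ is eventually constant. In the first case $\pi(\bu)$ is generic by (E1). In the second case it is not, by \eqref{eq:rho}. This proves \eqref{eq:Z0}.

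Let $\bu\notin Z_0$, so that $r_n\to\infty$. If $h(u_n)\le j$ for infinitely many $n$, then $\pi(\bu)$ is not generic, by (E2). Suppose that $h(u_n)\to\infty$. Given $n$, let $N\ge n$ be least with $i_N<q_N$. Then $u'_N$ is a letter of $\theta(u_{N+1})$, so (W1) and (W2) give
\[
h(u'_n)\ge\min\{h(u_{N+1})-2,\ n\}.
\]
Hence $h(u'_n)\to\infty$ too. A prefix of $\pi(\bu)$ with length in $[\ell_n,\ell_{n+1})$ is a subblock of $W(u_{n+1})W(u'_{n+1})$. So $\pi(\bu)$ is generic by (E1). This proves \eqref{eq:notZ0}.

\medskip\noindent\emph{Step 5. The rank.} Let $Z_1$ be the set of $\bu$ such that $u_n$ is plain and of positive height for all large $n$. Let $Z_2$ be the set of $\bu$ such that $u_{n+1}$ is a node and $u_n=u_{n+1}^-$ for all large $n$. On $Z_0$ we have $u_n=p_{n,0}$ for all large $n$, by (W4). So $Z_0,Z_1,Z_2$ are disjoint $F_\sigma$ sets.

These sets cover $\tilde G$. Indeed, if $\bu\in\tilde G\setminus Z_0$, then $h(u_n)>0$ from some point on. If one of these labels $u_n$ is a node, then by (W3) so are all the later ones, and $\bu\in Z_2$. Otherwise $\bu\in Z_1$.

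By \eqref{eq:Z0}, $\tilde G\cap Z_0$ is a relative $G_\delta$ subset of $Z_0$. On $Z_1$ the heights $h(u_n)$ are eventually nondecreasing, by (W3). So $\tilde G\cap Z_1=Z_1\cap\{\sup_nh(u_n)=\infty\}$ is a relative $G_\delta$ as well. Split $Z_2$ into countably many disjoint $F_\sigma$ pieces, according to the first index from which its defining condition holds. On each piece the nodes $u_n$ converge to a branch $b(\bu)\in2^\omega$, which depends continuously on $\bu$. By \eqref{eq:notZ0}, $\bu\in\tilde G$ if and only if $b(\bu)\in C_a$. Lemma \ref{lem:rank} now gives $\rk\tilde G\le\max\{2,\rk C_a\}$.

Conversely, for $b\in2^\omega$ put $u_n=b|n$ and $i_n=2$, and let $u'_n$ be the third letter of $\theta(b|(n+1))$. This defines a continuous map $2^\omega\to\Omega\setminus Z_0$, under which the preimage of $\tilde G$ is $C_a$. So $\rk\tilde G\ge\rk C_a$. Finally, $\rk G_\mu\ge2$ by Theorem \ref{thm:isolated}(a).
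\end{proof}

The pairs $(X,\mu)$, where $X$ is a binary subshift and $\mu$ is an invariant measure on $X$, form a compact metrisable space with the Hausdorff and weak$^*$ topologies.

\begin{cor}\label{cor:nonborel}
The set of pairs $(X,\mu)$ for which $G_\mu$ is $\bP^0_3$-complete is complete analytic. It remains so if $X$ is required to be minimal and $\mu$ ergodic. The set of minimal binary subshifts in which $G_\mu$ is $\bP^0_3$-complete for every ergodic $\mu$ is not Borel.
\end{cor}

\begin{proof}
In the definition of a refinable family it suffices to let $V$ be a cylinder and $\eps=1/k$. So every refinable family has a countable refinable subfamily. The statement that $(K_i)_{i\in\omega}$ is a refinable family of unsettled subsets of $X$ is a Borel condition on $(X,\mu,(K_i))$. By Theorem \ref{thm:criterion}, our set of pairs is analytic. Minimality and ergodicity are Borel conditions.

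Let $A\subseteq2^\omega$ be analytic, and write it as the projection of a $G_\delta$ set $H\subseteq2^\omega\times2^\omega$. Fix a $\bP^0_3$-complete set $C^*\subseteq2^\omega$. Identifying $2^\omega\times2^\omega$ with $2^\omega$, apply Lemma \ref{lem:codes} to
\[
C=\{(y,(b,b')):(y,b)\in H,\ b'\in C^*\}.
\]
If $y\notin A$, then $C_{a_y}$ is empty. If $y\in A$, then $C^*$ is a continuous preimage of $C_{a_y}$, so $\rk C_{a_y}=\infty$. By Theorem \ref{thm:realise}, the continuous map $y\mapsto(X_{a_y},\mu_{a_y})$ reduces $A$ to our set of pairs. All other ergodic measures of $X_{a_y}$ are isolated, so their sets of generic points are $\bP^0_3$-complete by Theorem \ref{thm:isolated}. Hence $y\mapsto X_{a_y}$ reduces $A$ to the set in the last assertion.
\end{proof}

\section{Examples and applications}\label{sec:app}

\subsection{Minimal systems with few ergodic measures}

\begin{cor}\label{cor:few}
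Let $(X,T)$ be minimal and not uniquely ergodic.
\begin{enumerate}[label=(\alph*)]
\item If there are finitely many ergodic measures, then $G_\mu$ is $\bP^0_3$-complete for each of them.
\item If there are at most countably many ergodic measures, then $I(X)$ is $\bS^0_3$-complete.
\end{enumerate}
\end{cor}

\begin{proof}
Every invariant measure has full support. The ergodic measures form a Polish space, which has an isolated point if it is countable. Now apply Theorem \ref{thm:isolated}(b).
\end{proof}

Part (a) contains the result on Oxtoby's subshift from \cite{DJKM}, since that subshift has two ergodic measures. It applies to minimal subshifts whose word complexity $p(n)$ satisfies $\liminf p(n)/n<\infty$ \cite{Bo}, and to Cantor minimal systems of finite topological rank \cite{BKMS}. By Theorem \ref{thm:list}, ``finitely many'' cannot be weakened to ``countably many'' in (a). Theorem \ref{thm:torus} below shows that countability cannot be dropped from (b).

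\subsection{Interval exchanges}

Let $T$ be an interval exchange of $[0,1)$ satisfying Keane's minimality condition \cite{Kea}. Such a map need not be uniquely ergodic \cite{Kea2}. We define $G_\mu$ and the irregular set using weak$^*$ convergence of measures on $[0,1]$.

\begin{cor}
If $T$ is not uniquely ergodic, then $G_\mu$ is $\bP^0_3$-complete for every ergodic measure $\mu$, and the irregular set is $\bS^0_3$-complete.
\end{cor}

\begin{proof}
We use the standard coding. The itinerary map $\iota$ is injective, and the closure $X$ of its image is an infinite minimal subshift of linear complexity. The set $X\setminus\iota([0,1))$ is countable, and $\iota^{-1}$ extends to a continuous map $\pi\colon X\to[0,1]$. Invariant measures have no atoms, so $\pi$ induces a bijection between the invariant measures of $X$ and those of $T$. It follows that $x$ is generic for $\pi_*\nu$ if and only if $\iota(x)$ is generic for $\nu$.

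Thus $\pi^{-1}(G_{\pi_*\nu})$ and $G_\nu$ differ by a countable set, and so do the two quasi-regular sets in $X$. Countable changes preserve the classes $\bS^0_3$ and $\bP^0_3$. So hardness follows from Corollary \ref{cor:few}. The upper bounds hold because all the maps $\Emp_n$ are continuous off a countable set.
\end{proof}

\subsection{An analytic diffeomorphism of the torus}

The lowest class in Theorem \ref{thm:list} already appears in a classical family of smooth systems. Let $\T=\mathbb{R}/\mathbb{Z}$.

\begin{thm}\label{thm:torus}
There is a minimal, real-analytic, area-preserving diffeomorphism of $\T^2$, not uniquely ergodic, such that $Q(\T^2)$ is $F_\sigma$ and $G_\mu$ is $D_2(\bS^0_2)$-complete for every ergodic $\mu$.
\end{thm}

\begin{proof}
Choose integers $m_k$ such that, for any positive integers $q_k$, the functions
\[
\psi_k(x)=k^{-1}\cos^{2m_k}(\pi q_kx)
\]
satisfy $\int\psi_k\le2^{-k}$. Put $\Psi_0=0$, $\Psi_k=\psi_1+\dots+\psi_k$ and $\Psi=\sup_k\Psi_k$. Then $\Psi$ is finite almost everywhere, while $\Psi(0)=\infty$. For $t\in\T$, let $\mu_{k,t}$ and $\mu_t$ be the images of Lebesgue measure under $x\mapsto(x,t+\Psi_k(x))$ and $x\mapsto(x,t+\Psi(x))$. Then $\mu_{k,t}\to\mu_t$ uniformly in $t$, and $t\mapsto\mu_t$ is continuous and injective.

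We choose $q_k$, increasing integers $N_k$ and nested closed intervals $I_k$ so that, for all $\alpha\in I_k$:
\begin{enumerate}[label=(\roman*)]
\item $\bigl\|\frac1n\sum_{j<n}\delta_{(x+j\alpha,\ t+\Psi_{k-1}(x+j\alpha))}-\mu_{k-1,t}\bigr\|\le1/k$ for all $x,t\in\T$ and $N_k\le n\le2N_k$;
\item $|\psi_k(x+j\alpha)-\psi_k(x)|\le2^{-k}$ for all $x\in\T$ and $0\le j\le N_k$;
\item $|\psi_k(z+\alpha)-\psi_k(z)|\le2^{-k}$ for all complex $z$ with $|\operatorname{Im}z|\le1$.
\end{enumerate}
Given $I_{k-1}$, take an irrational number in its interior. By unique ergodicity of the corresponding rotation, there is $N_k$ such that (i) holds on an open interval around it. Choose a rational $p/q_k$ in that interval. The left sides of (ii) and (iii) vanish at $\alpha=p/q_k$, so (i)--(iii) hold on a smaller interval. Let $I_k$ be a closed subinterval which avoids the $k$th rational number. Cutting orbits into pieces shows that (i) then holds for all $n\ge N_k$.

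Let $\alpha\in\bigcap_kI_k$, which is irrational, and define
\[
T(x,y)=\Bigl(x+\alpha,\ y+\sum_k\bigl(\psi_k(x+\alpha)-\psi_k(x)\bigr)\Bigr).
\]
This is an area-preserving diffeomorphism, and it is real-analytic by (iii). Put $t_k=y-\Psi_{k-1}(x)$. For $j\le N_{k+1}$, condition (ii) and the bound $0\le\psi_k\le1/k$ show that $T^j(x,y)$ is within $2/k$ of $(x+j\alpha,\ t_k+\Psi_{k-1}(x+j\alpha))$. By (i),
\[
\max_{N_k\le n<N_{k+1}}\|\Emp_n(x,y)-\mu_{t_k}\|\to0\qquad(k\to\infty).
\]

If $\Psi(x)<\infty$, then $(x,y)$ is generic for $\mu_{y-\Psi(x)}$. If $\Psi(x)=\infty$, then $(t_k)$ accumulates everywhere in $\T$, because its increments tend to $0$. In that case every $\mu_t$ is an accumulation point of $(\Emp_n(x,y))$. So $Q(\T^2)=\{(x,y):\Psi(x)<\infty\}$, which is $F_\sigma$. The measures $\mu_t$ are invariant, and every ergodic measure is one of them. Since $\Psi_k(x)$ converges on $Q(\T^2)$,
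\[
G_{\mu_t}=Q(\T^2)\cap\{(x,y):\liminf_k\operatorname{dist}(y-\Psi_k(x),t)=0\}\in\bD_2.
\]

It remains to check minimality. The average of the measures $\mu_t$ is Lebesgue measure, so the orbit of $(0,0)$ is dense. Any minimal set projects onto the first coordinate, so its vertical translates, which are minimal too, cover $\T^2$. Hence $(0,0)$ lies in a minimal set, and $T$ is minimal. Theorem \ref{thm:list} now shows that each $G_{\mu_t}$ is $\bD_2$-complete.
\end{proof}

\section{Concluding remarks}

Theorems \ref{thm:criterion} and \ref{thm:isolated} hold in all compact systems, but the list in Theorem \ref{thm:list} is for minimal systems only. For a non-ergodic measure in a minimal system, Lemma \ref{lem:side} still shows that $G_\mu$ is empty, $\bP^0_3$-complete, or $D_\xi(\bS^0_2)$-complete for some $\xi\ge1$. We have not decided whether $\xi=1$ occurs. We have also not treated noncompact systems, such as the shifts over countable alphabets considered in \cite{AJKM}.

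Theorem \ref{thm:isolated}(b) complements the results of \cite{AJKM,DJKM} and does not contain them, since under the classical specification property no ergodic measure of a nontrivial system is isolated. It would be interesting to describe the pairs of a Choquet simplex and an extreme point which force $\bP^0_3$-completeness in every minimal realisation. Isolated extreme points of nontrivial simplices do, while the limit points in the simplices of Theorem \ref{thm:list} need not. We also do not know whether the classes $D_\xi(\bS^0_2)$ with $\xi\ge3$ occur for smooth minimal diffeomorphisms.

\end{document}
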